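\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{exam}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of the Dini threshold for the critical semilinear wave equation with derivative-type nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the results of Chen and Palmieri on the equation $u_{tt}-\Delta u=|u_t|^{\frac{n+1}{n-1}}\mu(|u_t|)$, where $\mu$ is a modulus of continuity. These results are blow-up in every dimension $n\geqslant2$ when $\mu$ fails the Dini condition, global existence and decay of small radial solutions for $n=3$ when $\mu$ satisfies it, and matching lifespan bounds. For the blow-up we integrate the equation over a half-space moving at unit speed, which leads directly to a first-order differential inequality. For the existence we use one pointwise inequality along characteristics and contract only the first derivatives of $ru$. The argument needs neither the convexity of the nonlinearity nor any hypothesis on $\mu''$.

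\medskip
\noindent\textbf{AMS Classification (2020)} 35L05, 35L71, 35B33, 35B44, 35A01
\end{abstract}

\section{Introduction}

The long-time behavior of small solutions to $u_{tt}-\Delta u=|u_t|^p$ in $\R^n$, $n\geqslant 2$, changes at the \emph{Glassey exponent}
\[
p_{\mathrm{Gla}}(n):=\frac{n+1}{n-1}.
\]
Blow-up for $1<p\leqslant p_{\mathrm{Gla}}(n)$ goes back to John \cite{John} for $n=3$, and Zhou \cite{Zhou} proved it in all dimensions with sharp upper bounds for the lifespan. Above this exponent, global existence results are due to Sideris \cite{Sideris} for radial data in $\R^3$, to Hidano and Tsutaya \cite{HT} and Tzvetkov \cite{Tzvetkov} for $n=2,3$, and to Hidano, Wang and Yokoyama \cite{HWY} for radial data in higher dimensions.

Ebert, Girardi and Reissig \cite{EGR}, working on damped waves, refined the scale of powers by means of a modulus of continuity $\mu$. Chen and Palmieri \cite{CP} applied this idea to the problem
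\begin{equation}\label{eq:main}
\begin{cases}
u_{tt}-\Delta u=|u_t|^{p_{\mathrm{Gla}}(n)}\mu(|u_t|),&x\in\R^n,\ t>0,\\
u(0,x)=\varepsilon u_0(x),\ u_t(0,x)=\varepsilon u_1(x),&x\in\R^n,
\end{cases}
\end{equation}
and found that the threshold is the Dini condition. Their blow-up proof adapts Zhou's method. It restricts Duhamel's integral to a parallelogram and applies Jensen's inequality twice, the second time with a weighted measure, so the nonlinearity is assumed convex. Their existence proof follows Sideris. It is a contraction in a weighted norm involving two derivatives of $ru$, it requires bounds on $\mu''$, and its main integral estimate is checked separately in four regions.

Shao \cite{Shao} later treated general nonlinearities $F(\partial u)$, non-radial data and exterior domains. In three dimensions his theorem for general data uses local energy estimates and weighted Sobolev inequalities, and it asks for $F\in\C^2$ and data in $H^3\times H^2$. His blow-up result follows the argument of \cite{CP} and again assumes convexity. Weighted energy methods for related systems with power nonlinearities are developed in \cite{DLW}.

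The purpose of this paper is to prove the two theorems and the two lifespan estimates of \cite{CP} by a simpler argument, under fewer hypotheses. There are three simplifications.
\begin{itemize}
\item We follow the integral of $u_t$ over the half-space $\{x_1>t-R\}$. The solution occupies a volume $O(t^{\frac{n-1}{2}})$ there, and discarding the set where $u_t$ is small gives a differential inequality at once. The parallelogram, the weighted measure and both uses of Jensen's inequality disappear.
\item The four-region analysis is replaced by the single pointwise inequality \eqref{eq:weight}. It splits the integrand into two terms, and each of them integrates to the Dini integral.
\item The source term of the radial equation is Lipschitz in $ru_t$, with no singularity at $r=0$. It is therefore enough to contract first derivatives. The only bound this requires is $\tau\mu'(\tau)\leqslant\mu(\tau)$, which follows from concavity.
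\end{itemize}

Several ingredients are borrowed. The reduction to one space dimension and the use of the line $t-z=R$ are from \cite{Zhou}, and the final separation of variables is as in \cite{CP}. Integrals of $u$ over a slab at the wave front appear in \cite{Rammaha,STW}, where they lead to second-order differential inequalities. A first-order inequality for a weighted integral of $u_t$ appears in \cite{LT}. Cutting at a fixed fraction of the mean is the usual first step of the Paley--Zygmund inequality. In the existence part, the unknown $ru$ and the weight are those of \cite{Sideris,CP}, and the reliance on decay in $r$ is in the spirit of \cite{KSS}. Bounding iterates in a strong norm while contracting in a weak one is a standard device, and we pass to second derivatives as in the fiber contraction theorem \cite{HP}. No result of these papers is used in the proofs.

\paragraph{Notation} Throughout, $p:=p_{\mathrm{Gla}}(n)$ and
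\[
g(\tau):=|\tau|^p\mu(|\tau|).
\]
We denote by $B_R$ the ball of radius $R$ centered at the origin, and by $\omega_k$ the volume of the unit ball of $\R^k$. We put $[y]_+:=\max\{y,0\}$ and $\partial:=(\partial_t,\partial_r)$.

\section{Main results}

\begin{defn}
A \emph{modulus of continuity} is a continuous, nondecreasing and concave function $\mu:[0,+\infty)\to[0,+\infty)$ with $\mu(0)=0$. Fix $\tau_0>0$. The \emph{Dini condition}, which does not depend on the choice of $\tau_0$, is
\begin{equation}\label{eq:Dini}
\int_0^{\tau_0}\frac{\mu(\tau)}{\tau}\dd\tau<+\infty.
\end{equation}
\end{defn}

If \eqref{eq:Dini} fails, then $\mu>0$ on $(0,+\infty)$, and
\[
\HH(\tau):=\int_\tau^{\tau_0}\frac{\mu(\sigma)}{\sigma}\dd\sigma
\]
is a decreasing bijection from $(0,+\infty)$ onto $\R$. The four statements below carry the same numbers as their counterparts in \cite{CP}.

\subsection{Blow-up and upper bound for the lifespan}

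\begin{theorem}\label{thm:blowup}
Let $n\geqslant2$ and $\varepsilon>0$. Suppose that $u_0\in\C^2(\R^n)$ and $u_1\in\C^1(\R^n)$ are supported in $B_R$, and that $\int_{\R^n}u_1\dd x>0$. Let $\mu$ be a modulus of continuity for which \eqref{eq:Dini} fails. If $u\in\C^2([0,T_\varepsilon)\times\R^n)$ solves \eqref{eq:main}, then $T_\varepsilon<+\infty$.
\end{theorem}

\begin{exam}
In \cite{CP} the function $g$ is also assumed to be convex. Let $\mu$ be the piecewise affine interpolant of $(\log\frac1\tau)^{-1}$ at the points $2^{-j}$, $j\geqslant3$, extended as a constant for $\tau\geqslant\frac18$. Theorem \ref{thm:blowup} applies because $\sum_j\mu(2^{-j})=+\infty$. However, $g'$ jumps downwards at every node, so $g$ is not convex near $0$.
\end{exam}

\begin{prop}\label{prop:upper}
Under the hypotheses of Theorem \ref{thm:blowup}, there are $C,c_1,c_2>0$, depending only on $n,R,u_1$, such that for every $\varepsilon>0$
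\begin{equation}\label{eq:upper}
T_\varepsilon\leqslant C\varepsilon^{\frac2{n-1}}\Big[\HH^{-1}\Big(c_1\varepsilon^{-\frac2{n-1}}+\HH(c_2\varepsilon)\Big)\Big]^{-\frac2{n-1}}.
\end{equation}
\end{prop}

\subsection{Global existence and lower bound for the lifespan}

For $n=3$ and radial data, \eqref{eq:main} becomes
\begin{equation}\label{eq:radial}
\begin{cases}
u_{tt}-u_{rr}-\frac2ru_r=|u_t|^2\mu(|u_t|),&r>0,\ t>0,\\
u(0,r)=\varepsilon f_0(r),\ u_t(0,r)=\varepsilon f_1(r),&r\geqslant0.
\end{cases}
\end{equation}
As in \cite{CP}, a solution is called \emph{classical} if $u$ is $\C^1$ and $ru$ is $\C^2$, up to $r=0$ and $t=0$. We write $M$ for the largest of the sup norms of $f_0,f_0',f_0'',f_1,f_1'$.

\begin{theorem}\label{thm:global}
Suppose that $f_0\in\C^2([0,+\infty))$ and $f_1\in\C^1([0,+\infty))$ are supported in $[0,R]$, and that $f_0'(0)=0$. Let $\mu$ be a modulus of continuity which is $\C^1$ on $(0,+\infty)$ and satisfies \eqref{eq:Dini}. Then there is $\varepsilon_0=\varepsilon_0(f_0,f_1,R,\mu)>0$ such that, for $0<\varepsilon\leqslant\varepsilon_0$, problem \eqref{eq:radial} has a unique classical solution on $[0,+\infty)^2$. It vanishes for $r\geqslant t+R$, and for $r\leqslant t+R$ it satisfies
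\begin{equation}\label{eq:decay}
\sum_{|\alpha|=0,1}|\partial^\alpha u(t,r)|+\sum_{|\alpha|=1,2}|\partial^\alpha(ru)(t,r)|\leqslant\frac{C(R)\,M\varepsilon}{t-r+2R}.
\end{equation}
\end{theorem}

\begin{prop}\label{prop:lower}
Let $f_0,f_1$ be as in Theorem \ref{thm:global}. Let $\mu$ be a modulus of continuity which is $\C^1$ on $(0,+\infty)$ and for which \eqref{eq:Dini} fails. Then there are $\varepsilon_0=\varepsilon_0(f_0,f_1,R,\mu)>0$ and constants $K,k_1,k_2>0$, depending only on $f_0,f_1,R$, such that the conclusions of Theorem \ref{thm:global} hold on $[0,T]\times[0,+\infty)$ whenever $0<\varepsilon\leqslant\varepsilon_0$ and
\begin{equation}\label{eq:lower}
0<T\leqslant K\varepsilon\Big[\HH^{-1}\big(k_1\varepsilon^{-1}+\HH(k_2\varepsilon)\big)\Big]^{-1}.
\end{equation}
\end{prop}

\begin{remark}
In \cite{CP} the last two results are stated for $\mu\in\C^2((0,+\infty))$ with $|\mu^{(k)}(\tau)|\leqslant C\tau^{-k}\mu(\tau)$ near $0$ for $k=1,2$. The bounds \eqref{eq:upper} and \eqref{eq:lower} are evaluated for logarithmic moduli in \cite[Section 5]{CP}.
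\end{remark}

\begin{remark}
It suffices to prove all four statements for $R=1$, and we assume this from now on. Indeed, $R^{-1}u(Rt,Rx)$ solves \eqref{eq:main} with data supported in $B_1$ and with $R\mu$ in place of $\mu$. This multiplies $\HH$ by $R$, and it changes $M$ and the constants in \eqref{eq:upper}, \eqref{eq:decay} and \eqref{eq:lower} only by factors controlled by $R$ and $n$.
\end{remark}

\section{Blow-up of classical solutions}\label{sec:blowup}

Both halves of the paper start from the same identity. If $v\in\C^2([0,T]\times\R)$ and $v_{tt}-v_{zz}=F$, then integration along characteristics gives
\begin{equation}\label{eq:char}
\begin{gathered}
(v_t\pm v_z)(t,z)=(v_t\pm v_z)(0,z\pm t)+L_\pm[F](t,z),\\
\text{where}\quad L_\pm[F](t,z):=\int_0^tF\big(s,z\pm(t-s)\big)\dd s.
\end{gathered}
\end{equation}

Let $u$ be as in Theorem \ref{thm:blowup}. We recall why $u(t_0,x_0)=0$ when $|x_0|\geqslant t_0+1$. On the backward light cone with vertex $(t_0,x_0)$ the function $u_t$ is bounded, so $g(u_t)\leqslant C|u_t|$ there. Hence the energy $E(t)=\int_{|x-x_0|<t_0-t}(u_t^2+|\nabla u|^2)\dd x$ satisfies $E(0)=0$ and $E'\leqslant 2CE$, and $u$ vanishes in the cone.

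Write $x=(x_1,x')\in\R\times\R^{n-1}$ and define
\[
W(t,z):=\int_{x_1>z}u(t,x)\dd x,\qquad F(t,z):=\int_{x_1>z}g\big(u_t(t,x)\big)\dd x\geqslant0.
\]
Since $W(t,z)=\int_{x_1>0}u(t,x_1+z,x')\dd x$, we may differentiate twice under the integral sign. The integral of $\Delta_{x'}u$ is zero, and therefore $W_{tt}-W_{zz}=F$.

\subsection{A differential inequality on a moving half-space}

Set $m:=\int_{\R^n}u_1\dd x>0$ and
\[
Y(t):=m\varepsilon+\int_0^tF(s,s-1)\dd s\geqslant m\varepsilon .
\]
For $1\leqslant t<T_\varepsilon$ we apply \eqref{eq:char} to $W$ at the point $(t,t-1)$. The support of the data gives $(W_t+W_z)(0,2t-1)=0$ and $(W_t-W_z)(0,-1)=m\varepsilon$. Thus $W_t+W_z\geqslant0$ and $W_t-W_z=Y(t)$ at that point. Adding the two relations, we get
\begin{equation}\label{eq:mass}
\int_{x_1>t-1}u_t(t,x)\dd x\geqslant\tfrac12Y(t).
\end{equation}

If $x_1>t-1\geqslant 0$ and $|x|<t+1$, then $|x'|^2<4t$. So the integrand in \eqref{eq:mass} vanishes outside the cylinder
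\[
Q:=\{|x_1-t|<1,\ |x'|<2\sqrt t\,\},\qquad |Q|=\kappa\,t^{\frac{n-1}2},\quad\kappa:=2^n\omega_{n-1}.
\]
Let $\lambda:=Y(t)/(4|Q|)$. The part of $Q$ where $u_t\leqslant\lambda$ contributes at most $\frac14Y(t)$ to the integral in \eqref{eq:mass}. The remaining part therefore contributes at least $\frac14Y(t)$, and there $g(u_t)\geqslant\lambda^{p-1}\mu(\lambda)\,u_t$. Hence
\[
Y'(t)=\int_{x_1>t-1}g(u_t)\dd x\geqslant\tfrac14\lambda^{p-1}\mu(\lambda)\,Y(t).
\]
Now $\frac{n-1}2(p-1)=1$, and $\lambda\geqslant c_2\varepsilon t^{-\frac{n-1}2}$ with $c_2:=m/(4\kappa)$. We conclude that
\begin{equation}\label{eq:ODI}
\frac{Y'(t)}{Y(t)^p}\geqslant\frac{(4\kappa)^{1-p}}{4t}\,\mu\big(c_2\varepsilon t^{-\frac{n-1}2}\big)\qquad\text{for }1\leqslant t<T_\varepsilon.
\end{equation}

\subsection{Proof of Theorem \ref{thm:blowup}}

Integrate \eqref{eq:ODI} over $s\in[1,t]$. The left-hand side gives at most $\frac{n-1}2(m\varepsilon)^{1-p}$. On the right-hand side we substitute $\tau=c_2\varepsilon s^{-\frac{n-1}2}$, and we obtain
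\begin{equation}\label{eq:final}
\HH\big(c_2\varepsilon t^{-\frac{n-1}2}\big)-\HH(c_2\varepsilon)\leqslant(n-1)^2(c_2\varepsilon)^{-\frac2{n-1}}=:c_1\varepsilon^{-\frac2{n-1}}\qquad\text{for }1\leqslant t<T_\varepsilon.
\end{equation}
Since \eqref{eq:Dini} fails, the left-hand side tends to $+\infty$ with $t$. Hence $T_\varepsilon<+\infty$.\qed

\subsection{Proof of Proposition \ref{prop:upper}}

Let $\overline T$ be the right-hand side of \eqref{eq:upper} with $C:=c_2^{2/(n-1)}$. The inequality in \eqref{eq:final} is equivalent to $t\leqslant\overline T$. It holds for $1\leqslant t<T_\varepsilon$, and it holds trivially for $t=1$. Thus $\max\{1,T_\varepsilon\}\leqslant\overline T$.\qed

\section{Existence in the three-dimensional radial case}

In this section $g(\tau)=\tau^2\mu(|\tau|)$. Concavity gives $0\leqslant\tau\mu'(\tau)\leqslant\mu(\tau)$ for $\tau>0$. So $g\in\C^1(\R)$ and
\begin{equation}\label{eq:gprime}
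|g'(\tau)|\leqslant3|\tau|\mu(|\tau|).
\end{equation}
If $u$ is a classical solution of \eqref{eq:radial}, then $v:=ru$ satisfies
\begin{equation}\label{eq:v}
v_{tt}-v_{rr}=r\,g(v_t/r),\qquad v(0,r)=\varepsilon rf_0(|r|),\quad v_t(0,r)=\varepsilon rf_1(|r|).
\end{equation}
On $r=0$ we have $v=v_{tt}=0$, and the equation then gives $v_{rr}=0$. The odd extension of $v$ is therefore a $\C^2$ solution of \eqref{eq:v} for $r\in\R$. We shall construct $v$ first and recover $u$ afterwards. We may assume $M>0$, since otherwise $u=0$ is a solution.

\begin{defn}
Let $T>0$ and $\delta:=30M\varepsilon$. On $\Omega:=\{0\leqslant t\leqslant T,\ |r|\leqslant t+1\}$ put
\[
\phi(t,r):=t-|r|+2\in[1,T+2],\qquad\|f\|:=\sup_\Omega\phi|f|,\qquad\|\partial f\|:=\max\{\|f_t\|,\|f_r\|\}.
\]
We denote by $\B$ the set of all $v\in\C^2([0,T]\times\R)$ which are odd in $r$, vanish outside $\Omega$, and satisfy $\|\partial v\|\leqslant\delta$ and $\|\partial v_r\|\leqslant\delta$.
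\end{defn}

For $v\in\B$ let
\[
q:=\frac{v_t}r=\int_0^1v_{tr}(t,\theta r)\dd\theta,\qquad N[v]:=r\,g(q).
\]
The function $q$ is continuous, even in $r$, and zero outside $\Omega$. On $\Omega$, its first expression gives $|rq|\leqslant\delta/\phi$. The second gives $|q|\leqslant\delta/\phi$, because $\phi(t,\theta r)\geqslant\phi(t,r)$. Hence
\begin{equation}\label{eq:a}
|q|\leqslant a:=\frac{2\delta}{(1+|r|)\,\phi}.
\end{equation}
For $r\neq0$ we have $rq_r=v_{tr}-q$, and so
\begin{equation}\label{eq:Nr}
\partial_rN[v]=g'(q)\,v_{tr}+h(q),\qquad h(\tau):=g(\tau)-\tau g'(\tau).
\end{equation}
Both $N[v]$ and the right-hand side are continuous everywhere, so \eqref{eq:Nr} holds at $r=0$ as well. Put $P:=a\,\mu(a)$. By \eqref{eq:gprime}, we have $g(\tau)\leqslant P|\tau|$, $|g'(\tau)|\leqslant3P$ and $|h(\tau)|\leqslant4P|\tau|$ whenever $|\tau|\leqslant a$. Consequently, for $v,\tilde v\in\B$ we have on $\Omega$
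\begin{equation}\label{eq:N}
|N[v]|\leqslant\frac{\delta P}\phi,\qquad|\partial_rN[v]|\leqslant\frac{7\delta P}\phi,\qquad|N[v]-N[\tilde v]|\leqslant3P\,|v_t-\tilde v_t|.
\end{equation}

\subsection{Proof of Theorem \ref{thm:global}}\label{sec:global}

The following lemma is the only weighted integral estimate we need. It is proved at the end of this subsection.

\begin{lemma}\label{lem:key}
Let $F$ be continuous and zero outside $\Omega$, with $|F|\leqslant AP/\phi$ on $\Omega$ for some constant $A$. Then
\[
\|L_\pm[F]\|\leqslant6\delta\Lambda A,\qquad\text{where}\quad\Lambda:=\int_{2\delta/(T+2)}^{2\delta}\frac{\mu(\tau)}\tau\dd\tau.
\]
\end{lemma}

In Steps 1--3 we construct a solution on $[0,T]$ assuming only that
\begin{equation}\label{eq:small}
168\,\delta\mu(2\delta)\leqslant1\qquad\text{and}\qquad84\,\delta\Lambda\leqslant1.
\end{equation}

\paragraph{Step 1: the iteration.}
The data in \eqref{eq:v} belong to $\C^2(\R)\times\C^1(\R)$, because $f_0'(0)=0$. For $v\in\B$, let $w=\Phi[v]$ be the solution of $w_{tt}-w_{rr}=N[v]$ with these data. Since $N[v]$ and $\partial_rN[v]$ are continuous, d'Alembert's formula shows that $w$ is $\C^2$. It also shows that $w$ is odd in $r$ and zero outside $\Omega$.

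The functions $\psi_\pm(r):=rf_1(|r|)\pm(rf_0(|r|))'$ are supported in $[-1,1]$ and satisfy $|\psi_\pm|,|\psi_\pm'|\leqslant5M$. By \eqref{eq:char},
\[
\partial_r^i(w_t\pm w_r)=\varepsilon\psi_\pm^{(i)}(r\pm t)+L_\pm\big[\partial_r^iN[v]\big],\qquad i=0,1.
\]
We have $\phi\leqslant3$ where $|r\pm t|\leqslant1$. Therefore \eqref{eq:N}, Lemma \ref{lem:key} and \eqref{eq:small} yield
\begin{gather}
\|\partial w\|,\ \|\partial w_r\|\leqslant15M\varepsilon+42\delta^2\Lambda\leqslant\delta,\notag\\
\|\partial(\Phi[v]-\Phi[\tilde v])\|\leqslant18\delta\Lambda\,\|\partial(v-\tilde v)\|\leqslant\tfrac14\|\partial(v-\tilde v)\|.\label{eq:contraction}
\end{gather}
So the iterates $v^0:=0$, $v^{j+1}:=\Phi[v^j]$ stay in $\B$ and converge in $\C^1([0,T]\times\R)$ to some function $v$.

\paragraph{Step 2: convergence of second derivatives.}
Let $q^j:=v^j_t/r$. By \eqref{eq:Nr},
\begin{gather*}
\partial_rN[v^j]-\partial_rN[v^l]=g'(q^j)\,(v^j_{tr}-v^l_{tr})+e^{jl},\\
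e^{jl}:=\big(g'(q^j)-g'(q^l)\big)v^l_{tr}+h(q^j)-h(q^l).
\end{gather*}
The errors $e^{jl}$ are uniformly bounded. For each $\eta>0$ they tend to $0$ uniformly on $\{|r|\geqslant\eta\}$ as $j,l\to\infty$, because $q^j$ converges uniformly there. A characteristic spends time at most $2\eta$ in $\{|r|<\eta\}$, and $\phi\leqslant T+2$. Hence $\|L_\pm[e^{jl}]\|\to0$. Estimating the other term as in \eqref{eq:contraction}, we get
\[
\|\partial(v_r^{j+1}-v_r^{l+1})\|\leqslant\tfrac14\|\partial(v_r^j-v_r^l)\|+o(1).
\]
Thus $D:=\limsup_{j,l\to\infty}\|\partial(v_r^j-v_r^l)\|\leqslant2\delta$ satisfies $D\leqslant D/4$, which forces $D=0$. So $v^j_{tr}$ and $v^j_{rr}$ converge uniformly. By \eqref{eq:N}, the same is true of $v^{j+1}_{tt}=v^{j+1}_{rr}+N[v^j]$. It follows that $v\in\B$ and that $v$ solves \eqref{eq:v}.

\paragraph{Step 3: return to $u$.}
The function
\[
u:=\frac vr=\int_0^1v_r(t,\theta r)\dd\theta
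\]
is $\C^1$, solves \eqref{eq:radial}, and vanishes for $r\geqslant t+1$. The integral expression gives $\|u\|,\|\partial u\|\leqslant\delta$. Moreover $P\leqslant2\delta\mu(2\delta)\leqslant1$, so $\|v_{tt}\|\leqslant\|v_{rr}\|+\|N[v]\|\leqslant2\delta$. Together with $v\in\B$, these bounds prove \eqref{eq:decay} on $[0,T]$, with a constant independent of $T$.

\paragraph{Step 4: uniqueness.}
Let $u,\tilde u$ be any two classical solutions on $[0,T]$, and let $v,\tilde v$ be the odd extensions of $ru,r\tilde u$. Fix $b>T$. On $\{|r|\leqslant b-t\}$ the functions $v_t/r$ and $\tilde v_t/r$ are bounded, so $|rg(v_t/r)-rg(\tilde v_t/r)|\leqslant C|v_t-\tilde v_t|$ there. By \eqref{eq:char}, the function $d(t):=\max_{|r|\leqslant b-t}|(v_t-\tilde v_t)(t,r)|$ satisfies $d(t)\leqslant C\int_0^td(s)\dd s$. Gronwall's lemma gives $d=0$. Since $b$ is arbitrary, $u=\tilde u$.

\paragraph{Conclusion.}
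We have $\Lambda\leqslant\int_0^{2\delta}\frac{\mu(\tau)}{\tau}\dd\tau$. Under the Dini condition there is therefore $\varepsilon_0>0$ such that \eqref{eq:small} holds for all $\varepsilon\leqslant\varepsilon_0$ and all $T>0$. By Step 4, the solutions obtained for different $T$ fit together into a unique global solution.\qed

\begin{proof}[Proof of Lemma \ref{lem:key}]
By the symmetry $r\mapsto-r$, it suffices to treat $L_+$. Fix $(t,r)\in\Omega$ and put $\varrho:=r+t-s$. We consider only those $s\in[0,t]$ for which $(s,\varrho)\in\Omega$, and we write $\phi$, $a$, $F$ for the values at $(s,\varrho)$. Then
\begin{equation}\label{eq:weight}
\phi(t,r)\leqslant t+r+2=s+\varrho+2=\phi+2[\varrho]_+ .
\end{equation}
Let $k(y):=\mu(2\delta/y)/y$, so that $\int_1^{T+2}k(y)\dd y=\Lambda$. Both $1+|\varrho|$ and $\phi$ lie in $[1,T+2]$. By \eqref{eq:a}, $a$ is then at most $2\delta/(1+|\varrho|)$ and at most $2\delta/\phi$. Hence
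\[
\phi(t,r)\,|F|\leqslant2\delta A\,\mu(a)\,\frac{\phi+2[\varrho]_+}{(1+|\varrho|)\,\phi^2}\leqslant2\delta A\Big(k(1+|\varrho|)+2k(\phi)\,\mathbf 1_{\{\varrho>0\}}\Big).
\]
Since $\mathrm d\varrho/\mathrm ds=-1$, the first term in the bracket has $s$-integral at most $2\Lambda$. Since $\mathrm d\phi/\mathrm ds=2$ where $\varrho>0$, the second has $s$-integral at most $\Lambda$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}

Choose $\varepsilon_0$ so that the first condition in \eqref{eq:small} holds for $\varepsilon\leqslant\varepsilon_0$. Since $\Lambda=\HH\big(\frac{2\delta}{T+2}\big)-\HH(2\delta)$, the second condition is equivalent to
\[
T+2\leqslant T^*:=2\delta\Big[\HH^{-1}\big((84\delta)^{-1}+\HH(2\delta)\big)\Big]^{-1}.
\]
It holds for $T=2$, because then $\Lambda\leqslant\mu(2\delta)\log4\leqslant2\mu(2\delta)$. So $T^*\geqslant4$, and Steps 1--4 of Subsection \ref{sec:global} apply to every $T\leqslant T^*/2$. This is \eqref{eq:lower} with $K=30M$, $k_1=(2520M)^{-1}$ and $k_2=60M$.\qed

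\begin{remark}
A classical solution of \eqref{eq:radial} need not be $\C^2$ at $x=0$, but Section \ref{sec:blowup} still applies to it if it vanishes for $r\geqslant t+1$. Indeed, polar coordinates give
\[
W(t,z)=2\pi\int_z^{+\infty}(r-z)\,v(t,r)\dd r,\qquad F(t,z)=2\pi\int_z^{+\infty}(r-z)\,r\,g(v_t/r)\dd r,
\]
so $W$ is $\C^2$ and $W_{tt}-W_{zz}=F$ by \eqref{eq:v}. Thus, for $n=3$ and radial data with $\int_0^{+\infty}r^2f_1(r)\dd r>0$, the Dini threshold and the two lifespan bounds hold within a single class of solutions.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CP} W. Chen, A. Palmieri, On the threshold nature of the Dini continuity for a Glassey derivative-type nonlinearity in a critical semilinear wave equation, arXiv:2306.11478.

\bibitem{DLW} W. Dai, M. Liu, C. Wang, Long-time existence for wave systems with derivative nonlinearities, arXiv:2611.27078.

\bibitem{EGR} M. R. Ebert, G. Girardi, M. Reissig, Critical regularity of nonlinearities in semilinear classical damped wave equations, \emph{Math. Ann.} 378 (2020), 1311--1326.

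\bibitem{HT} K. Hidano, K. Tsutaya, Global existence and asymptotic behavior of solutions for nonlinear wave equations, \emph{Indiana Univ. Math. J.} 44 (1995), 1273--1305.

\bibitem{HWY} K. Hidano, C. Wang, K. Yokoyama, The Glassey conjecture with radially symmetric data, \emph{J. Math. Pures Appl.} 98 (2012), 518--541.

\bibitem{HP} M. W. Hirsch, C. C. Pugh, Stable manifolds and hyperbolic sets, \emph{Proc. Sympos. Pure Math.} 14 (1970), 133--163.

\bibitem{John} F. John, Blow-up for quasi-linear wave equations in three space dimensions, \emph{Comm. Pure Appl. Math.} 34 (1981), 29--51.

\bibitem{KSS} M. Keel, H. F. Smith, C. D. Sogge, Almost global existence for some semilinear wave equations, \emph{J. Anal. Math.} 87 (2002), 265--279.

\bibitem{LT} N.-A. Lai, H. Takamura, Nonexistence of global solutions of nonlinear wave equations with weak time-dependent damping related to Glassey's conjecture, \emph{Differential Integral Equations} 32 (2019), 37--48.

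\bibitem{Rammaha} M. A. Rammaha, Upper bounds for the life span of solutions to systems of nonlinear wave equations in two and three space dimensions, \emph{Nonlinear Anal.} 25 (1995), 639--654.

\bibitem{Shao} K. Shao, Criteria of the existence of global solutions to semilinear wave equations with first-order derivatives on exterior domains, arXiv:2412.05544.

\bibitem{STW} K. Shao, H. Takamura, C. Wang, Blow-up of solutions to semilinear wave equations with spatial derivatives, arXiv:2406.02098.

\bibitem{Sideris} T. C. Sideris, Global behavior of solutions to nonlinear wave equations in three dimensions, \emph{Comm. Partial Differential Equations} 8 (1983), 1291--1323.

\bibitem{Tzvetkov} N. Tzvetkov, Existence of global solutions to nonlinear massless Dirac system and wave equation with small data, \emph{Tsukuba J. Math.} 22 (1998), 193--211.

\bibitem{Zhou} Y. Zhou, Blow up of solutions to the Cauchy problem for nonlinear wave equations, \emph{Chinese Ann. Math. Ser. B} 22 (2001), 275--280.

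\end{thebibliography}

\end{document}
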